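\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\omg}{\omega}
\newcommand{\Omg}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}

\begin{document}

\title{Loss of $W^{1,p}$ regularity for the 2D Euler equations:\\ the full range $p<2$ and exit from $BV$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $1\le p<2$, we find a bounded vorticity in $W^{1,p}(\bbT^2)$ whose Yudovich solution is outside $W^{1,p}$ at all positive times, and outside $BV$ after a time $2\pi\ln\frac{1}{2-p}+O(1)$. The proof goes through a limit equation in logarithmic coordinates.
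\end{abstract}

\section{Introduction}

The vorticity of an ideal incompressible fluid on $\bbT^2=(\bbR/2\bbZ)^2$ obeys
\begin{equation}\label{eq:Euler}
\rd_t\omg+u\cdot\nb\omg=0,\qquad u=\nb^\perp\Delta^{-1}\omg,
\end{equation}
with $\nb^\perp=(-\rd_{2},\rd_{1})$. By the theorem of Yudovich \cite{Y}, each bounded $\omg_0$ of mean zero generates a unique global bounded solution. We ask how much integrability $\nb\omg$ can lose along such a solution, and how quickly.

Let us recall what is known. The space $W^{1,p}$ is propagated when $p>2$, although the norm is generically unbounded in infinite time (Alazard--Said \cite{AS}). A bounded vorticity can leave $H^1$ instantly (Bourgain--Li \cite{BL}, Elgindi--Jeong \cite{EJ}). The loss of integrability is always gradual: if $\omg_0\in L^\infty\cap W^{1,p}$ with $p\le2$, then $\omg(t)\in W^{1,q}$ for $\frac1q=\frac1p+Ct\nrm{\omg_0}_{L^\infty}$, see \cite[Lemma 3]{EJ} and \cite{J}. Elgindi and Jeong \cite[Section 4.1]{EJ} pointed out that this estimate leaves room for $H^1$ data to leave every $W^{1,q}$, $q>1$, in finite time. Bru\`e and Nguyen \cite{BN} showed that continuous $H^1$ data stay in $W^{1,q}$ for all $q<2$.

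The closest earlier result is due to Jeong \cite{J}. For $p_0$ in some interval $(p^*,2)$, he constructed $\omg_0\in L^\infty\cap\bigcap_{p<p_0}W^{1,p}(\bbT^2)$ for which the integrability exponent of $\nb\omg(t)$ drops at a linear rate during a short time interval. He left open the removal of the restriction $p_0>p^*$. Later works treat other scales of spaces: De Nitti--Meyer--Seis \cite{DMS} determined how much regularity below the Sobolev scale survives without loss, and C\'ordoba--Mart\'inez-Zoroa--O\.za\'nski \cite{CMO} obtained a jump of the $H^s$ index for unbounded vorticity. For continuous loss in three dimensions, see \cite{JMO}.

Our main result covers all $p_0<2$ and all times, and carries the loss to the end of the Sobolev scale. The time needed for this grows at most logarithmically as $p_0\to2$. We write $\mathcal O$ for the set of $\omg\in L^\infty(\bbT^2)$ that are odd in each variable and satisfy $|\omg|\le1$.

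\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. For every $1\le p_0<2$ there is $\omg_0\in\mathcal O\cap W^{1,p_0}(\bbT^2)$, locally Lipschitz away from the origin, whose solution satisfies:
\begin{enumerate}
\item[(i)] For every $t>0$ and $q\ge1$, we have $\omg(t)\notin W^{1,q}(\bbT^2)$ if
\[
\frac1q<\frac1{p_0}+\min\left\{1-e^{-t/\pi},\ \frac{2-p_0}{p_0(1+e^{-t/\pi})}\right\}.
\]
\item[(ii)] For every $t\ge C_0$ and $q\ge1$, we have $\omg(t)\notin W^{1,q}(\bbT^2)$ if
\[
\frac1q<\frac1{p_0}+\frac{2(2-p_0)}{3(2-p_0)+C_0e^{-t/(2\pi)}}.
\]
\item[(iii)] We have $\omg(t)\notin BV(\bbT^2)$ for every $t\ge T^*:=2\pi\ln\frac1{2-p_0}+C_0$.
\end{enumerate}
Moreover, (i)--(iii) hold for a residual set of data in $\mathcal O\cap W^{1,p_0}$, equipped with the $W^{1,p_0}$ metric.
\end{theorem}

\begin{remark}
We add some comments.
\begin{itemize}
\item Let $p(t)=\sup\{q\ge1:\omg(t)\in W^{1,q}\}$, with $p(t)=1$ if the set is empty. Proposition \ref{prop:upper} and time reversal show that $1/p(t)$ is Lipschitz with constant $\frac12$. So $p(t)$ moves continuously from $p(0)=p_0$ to $p(T^*)=1$. For $p_0>1$, the initial rate $\frac1\pi$ in (i) is optimal up to a factor of at most $\frac\pi2$.
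\item By (ii), the defect $2-p(t)$ can be amplified exponentially in time, however small it is initially.
\item The datum can be taken small in $W^{1,p_0}$ and supported in any ball centered at the origin.
\item The endpoint $\omg_0\in H^1\cap L^\infty$, asked about in \cite{EJ,J}, is \emph{not} settled here. In Section \ref{subsec:disc} we show that our method cannot reach it, and that the order of $T^*$ is the best the method can give.
\end{itemize}
\end{remark}

We consider vorticities that vary slowly as functions of $\ln x_1$ and $\ln x_2$, and show that their evolution converges to that of a simple model. Part (i) comes from a truncation of the Bahouri--Chemin cross \cite{BC}. This is the mechanism of \cite{J}, and it is quickly exhausted when $p_0$ is close to $2$. Parts (ii) and (iii) come from a different, sign-changing solution of the model, in which a growing oscillation \emph{builds} the cross out of almost $H^1$ data.

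Several ingredients are borrowed. Our velocity estimate is a version of the key lemma of Kiselev--\v Sver\'ak \cite{KS} and Zlato\v s \cite{Z}. Other models based on its main term appear in \cite{EJ2,KT}. Detecting stretching by a small oscillatory perturbation, and summing pieces of very different sizes, are ideas used in \cite{BL}.

\subsection*{Organization of the paper}
Section \ref{sec:examples} introduces the model and constructs two families of solutions. Section \ref{sec:proof} transfers them to \eqref{eq:Euler} and ends with upper bounds and open questions.

\section{Examples}\label{sec:examples}

The model is set up in \ref{subsec:model}. The truncated cross is treated in \ref{subsec:cross}, and the oscillating solution in \ref{subsec:osc}.

\subsection{A model in logarithmic coordinates}\label{subsec:model}

For a large parameter $L$ and $x\in(0,1)^2$, put
\[
\Lambda(x)=\frac1L\Big(\ln\frac1{x_1},\ln\frac1{x_2}\Big).
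\]
We denote points of $(0,\infty)^2$ by $\xi=(a,b)$, and write $s=\frac{a+b}2$ and $k=\min\{a,b\}$. The model is
\begin{equation}\label{eq:model}
\rd_t\Omg+V\cdot\nb_\xi\Omg=0,\qquad V(t,\xi)=I(t,k)\,(1,-1),\qquad I(t,k)=\frac2\pi\int_0^k\Omg(t,\kappa,\kappa)\,d\kappa .
\end{equation}
A \emph{profile} is a Lipschitz function $\Omg_0$ with compact support in $(0,\infty)^2$ and $|\Omg_0|\le1$.

Suppose that $I$ is continuous, is $\frac2\pi$-Lipschitz in $k$, and vanishes at $k=0$. Then $V$ has a bi-Lipschitz flow $\Psi_t$ on $(0,\infty)^2$, along which
\begin{equation}\label{eq:ab}
\dot s=0,\qquad|\dot a|\le\tfrac2\pi a,\qquad|\dot b|\le\tfrac2\pi b.
\end{equation}
Solving \eqref{eq:model} means finding such an $I$ with
\begin{equation}\label{eq:fix}
I(t,k)=\frac2\pi\int_0^k\Omg_0\big(\Psi_t^{-1}(\kappa,\kappa)\big)\,d\kappa,
\end{equation}
and setting $\Omg(t)=\Omg_0\circ\Psi_t^{-1}$.

\begin{lemma}\label{lem:wp}
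Each profile generates a unique global solution of \eqref{eq:model}, which is Lipschitz and compactly supported on bounded time intervals. Any solution of \eqref{eq:fix} on $[0,T]\times[0,S]$ coincides with it there.
\end{lemma}

\begin{proof}
Let $\mathcal F[I]$ be the right side of \eqref{eq:fix}. It belongs to the same class as $I$. The flow on $\{s\le S\}$ involves only $k\le S$, so Gronwall's inequality gives, for $t\le T$,
\[
\sup_{k\le S}|\mathcal F[I]-\mathcal F[\tilde I]|(t,k)\le C(\Omg_0,S,T)\int_0^t\sup_{k\le S}|I-\tilde I|(t',k)\,dt'.
\]
Existence follows by Picard iteration, and uniqueness by Gronwall's inequality.
\end{proof}

For $0<\gamma\le1$, let $\Gamma_\gamma=\{|a-b|<\gamma(a+b)\}$. If $\gamma=\frac2p-1$, this is the cone $\{p\max\{a,b\}<a+b\}$, and profiles supported in it will give vorticities that are small in $W^{1,p}$. Define
\begin{equation}\label{eq:phi}
\phi(\gamma,T)=\sup\frac{D(T)}{a_0+b_0},\qquad\text{where}\quad\Psi_t(a_0,b_0)=(a_0+D(t),\,b_0-D(t)).
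\end{equation}
The supremum is over all profiles supported in $\Gamma_\gamma$ and all points $(a_0,b_0)$ such that $a+b<a_0+b_0$ on the support of the profile. In the original variables, the ratio in \eqref{eq:phi} compares a stretching factor $e^{LD}$ with the area $e^{-L(a_0+b_0)}$ on which it acts. We shall see that $\phi$ is a lower bound for the possible increase of $1/p(t)$.

\subsection{A truncated Bahouri--Chemin cross}\label{subsec:cross}

\begin{proposition}\label{prop:cross}
For $0<\gamma\le1$ and $T>0$, we have $\phi(\gamma,T)\ge\min\big\{1-e^{-T/\pi},\ \gamma/(1+e^{-T/\pi})\big\}$.
\end{proposition}

\begin{proof}
Let $E=e^{-2T/\pi}$, and take any $k_0$ with $1+k_0>\max\{1,(1-E)/\gamma\}$. The compact set
\[
K=\{k_0\le s\le k_0+1,\ \ k_0+(s-k_0)E\le a\le s\}
\]
lies in $\Gamma_\gamma$, because the affine inequality $k_0+(s-k_0)E>(1-\gamma)s$ holds at $s=k_0$ and at $s=k_0+1$. Choose Lipschitz functions $H$ and $\chi$ with values in $[0,1]$, compactly supported in $(k_0,k_0+1)$ and $\Gamma_\gamma$ respectively, with $\chi=1$ on $K$. Put $\Omg_0=H(s)\chi(\xi)$.

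We claim that $I(t,k)=\frac2\pi\int_0^kH$ for $t\le T$. For this $I$ we have $0\le I\le\frac2\pi(k-k_0)_+$. Hence a trajectory that is at $(s,s)$ at a time $t\le T$, with $k_0<s<k_0+1$, started in $K$. It carries the value $H(s)$, which verifies \eqref{eq:fix}.

Take $a_0=k_0+e^{-T/\pi}$ and $a_0+b_0=2(k_0+1)$. If $H$ were the indicator function of $(k_0,k_0+1)$, the trajectory would reach the diagonal at time $T/2$ and end with $b=a_0$, so that $D(T)=2(1-e^{-T/\pi})$. Letting $H$ tend to this indicator function, we obtain $\phi\ge(1-e^{-T/\pi})/(1+k_0)$. It remains to minimize over $k_0$.
\end{proof}

\subsection{Formation of a cross by oscillation}\label{subsec:osc}

The last bound never exceeds $\gamma$. The following one is of order one after a time $2\pi\ln\frac1\gamma+O(1)$.

\begin{proposition}\label{prop:osc}
There is an absolute constant $C_1\ge1$ such that, for $0<\gamma\le1$ and $T\ge C_1$,
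\[
\phi(\gamma,T)\ge\frac{2\gamma}{3\gamma+e^{(C_1-T)/(2\pi)}}.
\]
\end{proposition}

The profile will consist essentially of two thin layers, carrying the values $+1$ and $-1$, placed along the diagonal. Their interface swings back and forth across the diagonal with growing amplitude and finally escapes. From then on $\Omg=1$ on a long piece of the diagonal, as for the cross.

We look for a self-similar solution. Put $\rho=\operatorname{sgn}(a-b)\ln(s/k)$, so that $k=se^{-|\rho|}$ and $\dot\rho=I(t,k)/k$. Suppose that
\begin{equation}\label{eq:ansatz}
I(t,k)=\frac k\pi\,g\Big(\ln k+\frac t\pi\Big),
\end{equation}
where $g$ is Lipschitz and equals a small constant $\eps>0$ on $(-\infty,0]$. In the time variable $\tau=\ln s+t/\pi$, trajectories then solve, for every $s$,
\begin{equation}\label{eq:rho}
\rho'(\tau)=g(\tau-|\rho(\tau)|).
\end{equation}
We call $\rho(0)$ the \emph{label} of a solution, and let $\lambda(\tau)$ be the label of the solution that vanishes at time $\tau$. Thus $\lambda(\tau)=-\eps\tau$ for $\tau\le0$, and for $\tau\ge0$ the value $\lambda(\tau)$ depends only on $g|_{(-\infty,\tau]}$. Since solutions of \eqref{eq:rho} are ordered, $\lambda$ is strictly decreasing where $g>0$ and strictly increasing where $g<0$.

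If the solution with label $\lambda$ carries the value $P(\lambda)$, the last relation in \eqref{eq:model} becomes
\begin{equation}\label{eq:g}
g'+g=2P(\lambda).
\end{equation}
We take $P$ Lipschitz, with $|P|\le1$ and $P=\eps/2$ on $[0,\infty)$, so that \eqref{eq:g} holds for $\tau<0$. For $\tau\ge0$, the equation reads
\[
g(\tau)=\eps e^{-\tau}+2\int_0^\tau e^{\tau'-\tau}P(\lambda(\tau'))\,d\tau'.
\]
The right side preserves the class $|g|\le2$, $|g'|\le4$. In this class, Gronwall's inequality gives
\begin{equation}\label{eq:lam}
|\lambda(\tau)-\tilde\lambda(\tau)|\le\tau e^{4\tau}\sup_{[0,\tau]}|g-\tilde g|.
\end{equation}
So Picard iteration yields a global solution of \eqref{eq:g} in this class.

\begin{lemma}\label{lem:osc}
There is an absolute constant $C_2\ge1$ with the following property. Let $0<\mu\le1$ and $\bar\tau=2\ln\frac1\mu+C_2$. For every sufficiently small $\eps>0$, one can choose $P$ as above so that
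\begin{equation}\label{eq:osc}
\sup_{[0,\bar\tau]}|\lambda|\le\frac\mu3,\qquad\int_0^{\bar\tau}g\ge61,\qquad\int_0^{\bar\tau}\max\{-g,0\}\le12 .
\end{equation}
\end{lemma}

\begin{proof}
We first construct an explicit solution with a piecewise constant $P$, and then approximate it.

\medskip\noindent\textbf{Step 1: the amplitudes.}
The functions
\[
A(r)=\frac{(r-1)(r+2)}{r^2+r+1},\qquad B(r)=\frac{(r-1)(2r+1)}{r^2+r+1}
\]
are increasing bijections from $(1,\infty)$ onto $(0,1)$ and $(0,2)$, respectively. Direct computation gives
\begin{equation}\label{eq:AB}
2+A=r(2-B),\qquad(1-A)(2+A)^2=(1+B)(2-B)^2 .
\end{equation}
For $1<r\le3$ we also have
\begin{equation}\label{eq:ratio}
r^{1/4}\le\frac BA=\frac{2r+1}{r+2}\le2,
\end{equation}
because the derivative of $\ln(B/A)$ with respect to $\ln r$ is $\frac{3r}{(2r+1)(r+2)}\ge\frac14$ there.

Given $N$, set $\alpha_N=B(3)=\frac{14}{13}$, and define $r_j$ and $\alpha_j$ for $j=N-1,\dots,0$ by $\alpha_{j+1}=B(r_j)$ and $\alpha_j=A(r_j)$. Then $1<r_j\le3$ and
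\[
0<\alpha_0<\dots<\alpha_{N-1}=\tfrac{10}{13}<1<\alpha_N.
\]
Since $A<B$, we have $\alpha_0\to0$ as $N\to\infty$. Let $N$ be the least odd integer for which $8\alpha_0^2\le\mu$. By \eqref{eq:ratio} and minimality, $\alpha_0^2\ge\mu/128$.

For $0<\eps<\alpha_0$, put
\[
\tau_0=\ln\frac{2-\eps}{2-\alpha_0},\qquad\tau_{j+1}=\tau_j+\ln r_j\quad(0\le j<N),\qquad\tau_{N+1}=\infty.
\]
Define $g=\eps$ for $\tau\le0$, $g=2-(2-\eps)e^{-\tau}$ on $[0,\tau_0]$, and
\[
(-1)^jg(\tau)=-2+(2+\alpha_j)e^{\tau_j-\tau}\quad\text{on }[\tau_j,\tau_{j+1}),\qquad0\le j\le N.
\]
This function is continuous by \eqref{eq:AB}. We abbreviate $g_j=(-1)^jg$, so that $g_j(\tau_j)=\alpha_j$. Let $z_j$ be the zero of $g$ in $(\tau_j,\tau_{j+1})$, and put $z_{-1}=0$. From \eqref{eq:ratio},
\[
\tau_N\le\ln2+4\ln\frac{\alpha_N}{\alpha_0}\le2\ln\frac1\mu+C,
\]
\[
\int_0^{\tau_N}|g|\le1+4\sum_{j<N}\alpha_{j+1}\ln\frac{\alpha_{j+1}}{\alpha_j}\le1+8\sum_{j<N}(\alpha_{j+1}-\alpha_j)<10 .
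\]
As $N$ is odd, $g=2-(2+\alpha_N)e^{\tau_N-\tau}$ for $\tau\ge\tau_N$. Therefore, for a large absolute constant $C_2$,
\begin{equation}\label{eq:gint}
\int_0^{\bar\tau}g\ge62,\qquad\int_0^\infty\max\{-g,0\}\le11 .
\end{equation}

\medskip\noindent\textbf{Step 2: the labels.}
We use the following rule. Suppose that $g_j<1$ on $[\tau',\tau'']$, and that
\[
J(\tau):=\int_{\tau'}^\tau\frac{g_j}{1-g_j}>0\qquad\text{for }\tau'<\tau<\tau''.
\]
Then the solution of \eqref{eq:rho} vanishing at $\tau'$ has sign $(-1)^j$ on $(\tau',\tau'')$. At $\tau''$ it vanishes if $J(\tau'')=0$, and it keeps that sign otherwise. To see this, solve $y'=1-g_j(y)$ with $y(\tau')=\tau'$. Until $y$ reaches $\tau''$, we have $\tau-y=J(y)\ge0$, and so $\rho=(-1)^j(\tau-y)$ solves \eqref{eq:rho}. Moreover, $y$ reaches $\tau''$ at time $\tau''+J(\tau'')$.

Let $-\beta=\lambda(\tau_0)<0$, and call the solution with this label the \emph{interface}. For $j<N$, the substitution $v=g_j$ and \eqref{eq:AB} give
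\begin{equation}\label{eq:return}
\int_{\tau_j}^{\tau_{j+1}}\frac{g_j}{1-g_j}=\int_{-\alpha_{j+1}}^{\alpha_j}\frac{v\,dv}{(1-v)(2+v)}=-\frac13\Big[\ln\big((1-v)(2+v)^2\big)\Big]_{-\alpha_{j+1}}^{\alpha_j}=0 .
\end{equation}
The first integrand is positive and then negative. By the rule and induction, the interface vanishes at $\tau_0,\dots,\tau_N$ and has sign $(-1)^j$ on $(\tau_j,\tau_{j+1})$ for $j<N$.

The last statement also holds for $j=N$. Indeed, $g_N(\tau_N)>1$, so the solution of the autonomous equation $y'=1-g_N(y)$, $y(\tau_N)=\tau_N$, is decreasing. Hence $\tau-y>0$ for all $\tau>\tau_N$, and the interface never returns. We conclude that
\begin{equation}\label{eq:side}
(-1)^j(\lambda+\beta)<0\quad\text{on }(\tau_j,\tau_{j+1}),\qquad0\le j\le N.
\end{equation}

Next we show that the turning values of $\lambda$ move towards $-\beta$. For $1\le j<N$, \eqref{eq:return} gives
\[
\int_{z_{j-1}}^{z_{j+1}}\frac{g_j}{1-g_j}=\int_0^{\alpha_j}\frac{v\,dv}{(1-v)(2-v)}-\int_0^{\alpha_{j+1}}\frac{v\,dv}{(1+v)(2+v)}.
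\]
This is positive, since by \eqref{eq:return} again
\[
\int_0^{\alpha_j}\frac{v\,dv}{(1-v)(2-v)}>\int_0^{\alpha_j}\frac{v\,dv}{(1-v)(2+v)}=\int_0^{\alpha_{j+1}}\frac{v\,dv}{(1+v)(2-v)}>\int_0^{\alpha_{j+1}}\frac{v\,dv}{(1+v)(2+v)}.
\]
For $j=0$, the integral up to $\alpha_0$ starts at $\eps$ instead of $0$, and positivity persists for small $\eps$. By the rule, the solution vanishing at $z_{j-1}$ still has sign $(-1)^j$ at time $z_{j+1}$, when the interface has the opposite sign. Hence $\lambda(z_{j+1})$ lies strictly between $\lambda(z_{j-1})$ and $-\beta$, for $0\le j<N$.

The function $\lambda$ is monotone between consecutive $z_j$. After $z_N$ it moves towards $-\beta$, and by \eqref{eq:side} never reaches it. Therefore $\lambda(z_0)\le\lambda(\tau)<\lambda(0)=0$ for all $\tau>0$. Finally, $0\le g\le\alpha_0$ up to time $z_0$, and $z_0\le\ln\frac{2+\alpha_0}{2-\alpha_0}\le2\alpha_0$. Thus
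\begin{equation}\label{eq:range}
-\frac\mu4\le-2\alpha_0^2\le\lambda(\tau)<0\qquad\text{for all }\tau>0 .
\end{equation}
By \eqref{eq:side} and \eqref{eq:range}, the function $g$ solves \eqref{eq:g} almost everywhere with
\[
P_*=-1\ \text{ on }(-\infty,-\beta),\qquad P_*=1\ \text{ on }(-\beta,0),\qquad P_*=\eps/2\ \text{ on }[0,\infty).
\]

\medskip\noindent\textbf{Step 3: smoothing.}
Take Lipschitz functions $P_n$, with $|P_n|\le1$, that equal $P_*$ outside $(-\beta-\frac1n,-\beta+\frac1n)\cup(-\frac1n,0)$. Along a subsequence, the corresponding solutions of \eqref{eq:g} converge locally uniformly to some $\hat g$. By \eqref{eq:lam}, their label functions converge locally uniformly to the label function $\hat\lambda$ of $\hat g$. So $\hat g'+\hat g=2P_*(\hat\lambda)$ on the open set where $\hat\lambda\notin\{-\beta,0\}$.

We claim that $\hat g=g$. Suppose that they agree up to a time $\tau^*\ge0$, so that $\hat\lambda(\tau^*)=\lambda(\tau^*)$. If this value is neither $-\beta$ nor $0$, both functions solve the same linear equation for a little longer. Otherwise $\tau^*\in\{0,\tau_0,\dots,\tau_N\}$, and so $g(\tau^*)\ne0$. Then $\lambda$ and $\hat\lambda$ are strictly monotone in the same direction near $\tau^*$. They enter the same interval of constancy of $P_*$, and again the agreement extends beyond $\tau^*$.

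The claim follows. By \eqref{eq:gint} and \eqref{eq:range}, $P=P_n$ satisfies \eqref{eq:osc} for some large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:osc}]
Let $C_1=\pi C_2$ and $\mu=e^{(C_1-T)/(2\pi)}$, so that $\bar\tau=T/\pi$. Take $\eps\le\mu/(4T)$ and $P,g,\lambda$ from Lemma \ref{lem:osc}. We need to truncate \eqref{eq:ansatz} to a solution with compact support. Put $\delta=e^{-T/\pi}$ and $\delta_0=\delta^3/2$, and choose compactly supported Lipschitz functions as follows:
\begin{itemize}
\item $0\le\chi\le1$, supported in $(-\mu,\mu)$, with $\chi=1$ on $[-\frac\mu2,\frac\mu2]$;
\item $0\le\zeta\le1$, supported in $[\frac\delta2,1+\frac1T]$, with $\zeta=1$ on $[\delta,1]$;
\item $0\le H\le\eps$, supported in $(0,1+\frac1T]$, with $\int_0^kH=\frac{\eps k}2$ for $\delta_0\le k\le1$.
\end{itemize}
Then
\[
\Omg_0=\chi(\rho)\big[(1-\zeta(s))H(s)+\zeta(s)P(\rho-\eps\ln s)\big]
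\]
is a profile. It is supported in $\Gamma_\mu\cap\{s\le2\}$, since $\frac{|a-b|}{a+b}=1-e^{-|\rho|}\le|\rho|$.

For $t\le T$, define $\tilde I$ by \eqref{eq:ansatz} when $\delta_0\le k\le1$, and by $\frac2\pi\int_0^kH$ when $k\le\delta$. Both expressions equal $\eps k/\pi$ on $[\delta_0,\delta]$. We check that $\tilde I$ solves \eqref{eq:fix} for $k\le1$. Consider a trajectory of $\tilde I$ that is at $(s,s)$ at time $t\le T$, with initial coordinate $\rho_0$. We must show that it carries the value $\frac\pi2\rd_k\tilde I(t,s)$.

If $s\le\delta/2$, then $|\dot\rho|\le2\eps/\pi$. So $\chi(\rho_0)=1$, and the value carried is $H(s)$, as required.

If $\delta/2\le s\le1$, then $|\dot\rho|\le2/\pi$ implies $k\ge se^{-2T/\pi}\ge\delta_0$ along the trajectory, which therefore solves \eqref{eq:rho}. Its label is $\rho_0-\eps\ln s=\lambda(\tau)$, where $\tau=\ln s+t/\pi$. If $\tau\le0$, then $|\rho_0|\le\eps T/\pi$, and the value carried is $\eps/2=P(\lambda(\tau))$. If $\tau>0$, then $s>\delta$ and $|\rho_0|\le\mu/3+\eps T/\pi\le\mu/2$, and the value carried is again $P(\lambda(\tau))$. By \eqref{eq:g}, this is the required value.

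By Lemma \ref{lem:wp}, the solution generated by $\Omg_0$ satisfies $I(t,1)=\frac1\pi g(t/\pi)$ for $t\le T$. Also, $I(t,k)=I(t,2)$ for $k\ge2$, and $|I(t,2)-I(t,1)|\le\frac1T$. Let $D(t)=\int_0^tI(t',2)\,dt'$. From \eqref{eq:osc},
\[
D(T)\ge60,\qquad D(t_2)-D(t_1)\ge-13\quad\text{for }0\le t_1\le t_2\le T.
\]
Hence the curve $(15+D(t),\,15+D(T)-D(t))$ stays in $\{k\ge2\}$ and is a trajectory.

Finally, translate the solution and this trajectory by $(k_1,k_1)$, where $k_1=2\mu/\gamma$. The result is again a solution, with $I(t,k)$ replaced by $I(t,(k-k_1)_+)$. On its initial support we have $|a-b|<4\mu=2\gamma k_1<\gamma(a+b)$. Therefore
\[
\phi(\gamma,T)\ge\frac{D(T)}{30+D(T)+2k_1}\ge\frac{60}{90+4\mu/\gamma}\ge\frac{2\gamma}{3\gamma+\mu}.\qedhere
\]
\end{proof}

\section{Proof}\label{sec:proof}

\subsection{Preliminaries}

We identify $\bbT^2$ with $[-1,1)^2$ and use the following standard facts \cite{MB,Y}. For a bounded $f$ of mean zero, $u[f]=\nb^\perp\Delta^{-1}f$ is the convolution of $f$ with a kernel $K$ that satisfies $|K(z)|\le C|z|^{-1}$ and $|\nb K(z)|\le C|z|^{-2}$. The field $u[f]$ is log-Lipschitz. If $f$ is odd in each variable, then $u_j[f]=0$ on $\{x_j=0\}$, and so
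\begin{equation}\label{eq:loglip}
|u_j[f](x)|\le C\nrm f_{L^\infty}\,x_j\ln\frac{10}{x_j},\qquad x\in(0,1)^2 .
\end{equation}
For $\omg_0\in\mathcal O$, the solution is $\omg(t)=\omg_0\circ\Phi_t^{-1}\in\mathcal O$, where $\Phi_t$ is the flow of $u$. The flow preserves area, the origin and $(0,1)^2$, and
\begin{equation}\label{eq:holder}
e^{-Ct}\ln\frac{10}{|x-x'|}\le\ln\frac{10}{|\Phi_t(x)-\Phi_t(x')|}\le e^{Ct}\ln\frac{10}{|x-x'|}.
\end{equation}
On data bounded by $1$, the map $(\omg_0,t)\mapsto\omg(t)$ is continuous from $L^1\times\bbR$ into distributions.

We define $\nrm{\nb\omg}_{L^q}$ as the supremum of $\int\omg\operatorname{div}\varphi$ over smooth fields with $\nrm\varphi_{L^{q'}}\le1$. For $q=1$ this is the total variation. The quantity $\nrm{\nb\omg(t)}_{L^q}\in[0,\infty]$ is then lower semicontinuous in $(\omg_0,t,q)$.

Fix a solution $\Omg$ of \eqref{eq:model} on $[0,T]$, generated by a profile. Let $\bar\omg_L(t)\in\mathcal O$ be the function equal to $-\Omg(t,\Lambda(x))$ on $(0,1)^2$. From here to the end of Section \ref{subsec:proof}, $L$ is large, and constants may depend on the fixed data of the model but not on $L$ or $\omg_0$.

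The key lemma of \cite{KS,Z} has an error of size $|\ln(x_1/x_2)|$, which here would be as large as the main term. For $\bar\omg_L$ this error is absent.

\begin{lemma}\label{lem:key}
Let $\bar u=u[\bar\omg_L(t)]$. For $x\in(0,\frac14)^2$ and $k=\min\{\Lambda_1(x),\Lambda_2(x)\}$,
\[
\Big|(-1)^j\frac{\bar u_j(x)}{x_j}-L\,I(t,k)\Big|\le C,\qquad j=1,2 .
\]
\end{lemma}

\begin{proof}
Write $\bar\omg$ for $\bar\omg_L(t)$ on $[-1,1)^2$, extended by zero to $\bbR^2$. It is Lipschitz, vanishes near the axes, and satisfies $|\rd_i\bar\omg(y)|\le C/(L|y_i|)$. The periodic and planar stream functions differ by a bounded harmonic function on $(-1,1)^2$. Hence
\[
\rd_1\bar u_1(x)=-\rd_2\bar u_2(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{z_1z_2}{|z|^4}\,\bar\omg(x+z)\,dz+O(1).
\]
Let $r=\max\{x_1,x_2\}=x_i$, so that $r=e^{-Lk}$. The kernel is odd in $z_i$, and $|\rd_i\bar\omg(x+z)|\le C/(Lr)$ for $|z|\le r/2$. So this disc contributes $O(1/L)$. The remaining integral differs by $O(1)$ from $\frac1\pi\int_{|y|>r}y_1y_2|y|^{-4}\bar\omg(y)\,dy$.

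For $y=e^{-L\kappa}(\cos\theta,\sin\theta)$ in the first quadrant, with $\kappa>0$, we have
\[
|\bar\omg(y)+\Omg(t,\kappa,\kappa)|\le\frac CL\ln\frac1{\sin\theta\cos\theta},
\]
and both terms on the left vanish unless $\kappa\le C$. Therefore
\[
\rd_1\bar u_1(x)=-\frac{4L}\pi\int_0^k\!\int_0^{\pi/2}\sin\theta\cos\theta\,\Omg(t,\kappa,\kappa)\,d\theta\,d\kappa+O(1)=-L\,I(t,k)+O(1).
\]
Now $\bar u_1(x)/x_1=\int_0^1\rd_1\bar u_1(\sigma x_1,x_2)\,d\sigma$. Replacing $x_1$ by $\sigma x_1$ changes $L\,I(t,k)$ by at most $\frac2\pi\ln\frac1\sigma$, which is integrable in $\sigma$. This proves the case $j=1$, and the case $j=2$ is the same.
\end{proof}

The next lemma justifies the model. It assumes nothing, beyond $\omg_0\in\mathcal O$, outside the annulus
\[
A_L=\{e^{-L^2}\le|x|\le e^{-\sqrt L}\}.
\]

\begin{lemma}\label{lem:limit}
Let $K_0\subset(0,\infty)^2$ be compact. If $\omg_0\in\mathcal O$ and $|\omg_0-\bar\omg_L(0)|\le1/L$ on $A_L$, then
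\[
|\Lambda(\Phi_t(x))-\Psi_t(\Lambda(x))|\le CL^{-1/2}\qquad\text{for }t\le T\text{ and }\Lambda(x)\in K_0 .
\]
\end{lemma}

\begin{proof}
Choose $\nu>0$ so that the interior of $K_1=[\nu,1/\nu]^2$ contains $\Psi_t(K_0)$ and the support of $\Omg(t)$ for all $t\le T$. Write
\[
\omg(t)-\bar\omg_L(t)=f_{\rm in}+f+f_{\rm out},
\]
where the three terms are the restrictions of the left side to the images under $\Phi_t$ of $\{|x|<e^{-L^2}\}$, $A_L$ and $\{|x|>e^{-\sqrt L}\}$. Each is odd in both variables and bounded by $2$. Let $E(t)=\nrm{f(t)}_{L^\infty}$. By \eqref{eq:holder}, $f_{\rm in}$ is supported in $\{|x|\le e^{-cL^2}\}$ and $f_{\rm out}$ in $\{|x|\ge e^{-C\sqrt L}\}$.

Suppose that $\Lambda(x)\in K_1$, that is, $e^{-L/\nu}\le x_1,x_2\le e^{-\nu L}$. Then:
\begin{itemize}
\item $|u_j[f](x)|\le CLE(t)\,x_j$, by \eqref{eq:loglip};
\item $|u_j[f_{\rm in}](x)|\le Ce^{-cL^2}\le x_j$, by the bound on $K$;
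\item $|u_j[f_{\rm out}](x)|\le C\sqrt L\,x_j$, because the bound on $\nb K$ gives $|\nb u[f_{\rm out}]|\le C\sqrt L$ on $\{|y|\le2e^{-\nu L}\}$.
\end{itemize}
Together with Lemma \ref{lem:key}, these show that every curve $\xi(t)=\Lambda(\Phi_t(x))$ satisfies
\begin{equation}\label{eq:approx}
|\dot\xi-V(t,\xi)|\le C\big(E(t)+L^{-1/2}\big)\qquad\text{whenever }\xi(t)\in K_1 .
\end{equation}
The function $\Omg$ is Lipschitz, is constant along trajectories of $V$, and is supported in the interior of $K_1$. Hence $|\frac d{dt}\Omg(t,\xi(t))|\le C(E(t)+L^{-1/2})$ for almost every $t$. Since $\omg$ is constant along $\Phi_t$, taking the supremum over $x\in A_L\cap(0,1)^2$ gives
\[
E(t)\le\frac1L+C\int_0^t\big(E(t')+L^{-1/2}\big)\,dt'.
\]
So $E\le CL^{-1/2}$. Now \eqref{eq:approx} and Gronwall's inequality give the stated bound as long as $\xi(t)\in K_1$. For $\xi(0)\in K_0$ and large $L$, that bound keeps $\xi(t)$ in the interior of $K_1$ up to time $T$.
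\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

We first convert the displacement in \eqref{eq:phi} into growth of the gradient.

\begin{proposition}\label{prop:inflate}
Let $1\le p<2$, $\gamma=\frac2p-1$, $t_0>0$ and $q_0\ge1$, and assume that $\frac1{q_0}<\frac1p+\phi(\gamma,t_0)$. Then there are a compact neighborhood $U$ of $(t_0,q_0)$ in $(0,\infty)\times[1,\infty)$ and, for all large $L$, Lipschitz functions $\omg^L\in\mathcal O$ supported in $A_L$, such that:
\begin{enumerate}
\item[(a)] $\nrm{\omg^L}_{W^{1,p}}\to0$ as $L\to\infty$;
\item[(b)] if $\omg_0\in\mathcal O$ equals $\omg^L$ on $A_L$, then $\nrm{\nb\omg(t)}_{L^q}\ge L$ for all $(t,q)\in U$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:phi} and continuity, there are a profile $\Omg_0$ and a point $(a_0,b_0)$ as in that definition, a neighborhood $U$, and $c_0>0$, such that
\begin{equation}\label{eq:gain}
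D(t)-(a_0+b_0)\Big(\frac1q-\frac1p\Big)\ge c_0\qquad\text{for }(t,q)\in U.
\end{equation}
Take $T$ with $U\subset(0,T]\times[1,\infty)$. Since $\Omg_0$ has compact support in $\Gamma_\gamma$,
\[
\nrm{\nb\bar\omg_L(0)}_{L^p}^p\le CL^2\int_{\operatorname{supp}\Omg_0}e^{L(p\max\{a,b\}-a-b)}\,da\,db\to0 .
\]

Let $b_1=e^T(a_0+b_0)$, and consider the rectangles
\[
R=[e^{-La_0},2e^{-La_0}]\times[e^{-Lb_1},e^{-Lb_0}],\qquad R'=[\tfrac12e^{-La_0},3e^{-La_0}]\times[\tfrac12e^{-Lb_1},2e^{-Lb_0}].
\]
Both have area comparable to $e^{-L(a_0+b_0)}$. They do not meet the support of $\bar\omg_L(0)$, because $a+b<a_0+b_0$ on the support of $\Omg_0$. Take a smooth cutoff $0\le\psi\le1$, supported in $R'$ and equal to $1$ on $R$. Put
\[
w(x)=\frac GM\,\psi(x)\sin(Mx_1),\qquad G=\frac1L|R|^{-1/p},
\]
and extend $w$ from $(0,1)^2$ to be odd in both variables. Choose $M$ so large that $|w|\le1/L$, $|\nb w|\le2G$, and $|\cos Mx_1|$ has mean at least $\frac12$ on the base of $R$. Then $\omg^L=\bar\omg_L(0)+w$ belongs to $\mathcal O$, is supported in $A_L$, and satisfies (a).

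Let $\omg_0$ be as in (b). It is smooth near $R$, so by \eqref{eq:holder} the function $\omg(t)$ is H\"older continuous near $\Phi_t(R)$, uniformly for $t\le T$. By interior Schauder estimates the same is true of $\nb u$. Hence $\Phi_t$ is a $C^1$ area-preserving diffeomorphism near $R$, and on $R$
\[
|\nb\omg(t)|\circ\Phi_t=|\nb\Phi_t\,\nb^\perp\omg_0|=G\,|\cos Mx_1|\,|\rd_2\Phi_t| .
\]

Apply Lemma \ref{lem:limit} to the endpoints of a vertical segment crossing $R$. The image of the upper endpoint has height at least $e^{-L(b_0-D(t))-C\sqrt L}$. By \eqref{eq:ab}, the image of the lower endpoint has height at most $e^{-L(a_0+b_0)+C\sqrt L}$. The second height is less than half the first, since $a_0+D(t)\ge a_0e^{-T}$. Therefore
\[
\int_{\Phi_t(R)}|\nb\omg(t)|\ge cG\,e^{-La_0}\,e^{-L(b_0-D(t))-C\sqrt L}\ge cG\,|R|\,e^{LD(t)-C\sqrt L}.
\]
H\"older's inequality on $\Phi_t(R)$ and \eqref{eq:gain} now give
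\[
\nrm{\nb\omg(t)}_{L^q}\ge\frac cL\,|R|^{\frac1q-\frac1p}\,e^{LD(t)-C\sqrt L}\ge\frac cL\,e^{c_0L-C\sqrt L}\ge L.\qedhere
\]
\end{proof}

We now prove the theorem. Let $\gamma=\frac2{p_0}-1$, and set
\[
\mathcal S=\Big\{(t,q)\in(0,\infty)\times[1,\infty):\frac1q<\frac1{p_0}+\phi(\gamma,t)\Big\}.
\]
It suffices to find $\omg_0$ such that
\begin{equation}\label{eq:goal}
\nrm{\nb\omg(t)}_{L^q}=\infty\qquad\text{for all }(t,q)\in\mathcal S.
\end{equation}
Indeed, Proposition \ref{prop:cross} then gives (i). Since $\gamma\ge\frac{2-p_0}2$, Proposition \ref{prop:osc} gives (ii) with $C_0=\max\{20,C_1,2e^{C_1/(2\pi)}\}$. This constant satisfies $C_0\ge2\pi\ln C_0$. So for $t\ge T^*$ we have $C_0e^{-t/(2\pi)}\le2-p_0$, and hence $\phi(\gamma,t)\ge\frac12$. Thus $(t,1)\in\mathcal S$, which gives (iii).

Countably many of the neighborhoods from Proposition \ref{prop:inflate} cover $\mathcal S$. List them as $U_1,U_2,\dots$, repeating each one infinitely often. Choose $L_n\to\infty$ so rapidly that the annuli $A_{L_n}$ are disjoint and the function $\omg^{L_n}$ associated with $U_n$ has $W^{1,p_0}$ norm at most $2^{-n}$. Then
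\[
\omg_0=\sum_n\omg^{L_n}
\]
belongs to $\mathcal O\cap W^{1,p_0}$ and is locally Lipschitz away from the origin. By Proposition \ref{prop:inflate}(b), $\nrm{\nb\omg(t)}_{L^q}\ge L_n$ on $U_n$ for every $n$. This gives \eqref{eq:goal}.

For the last assertion, note that $X=\mathcal O\cap W^{1,p_0}$ is a complete metric space. The set
\[
X_n=\{\omg_0\in X:\nrm{\nb\omg(t)}_{L^q}>n\text{ for all }(t,q)\in U_n\}
\]
is open, by lower semicontinuity and the compactness of $U_n$. To see that it is dense, take $\omg_0\in X$ and a radial cutoff $0\le\chi\le1$ with $\chi=1$ on the unit ball. Since $p_0<2$ and $\omg_0$ is bounded, $\chi(\cdot/r)\omg_0\to0$ in $W^{1,p_0}$ as $r\to0$. For fixed $r$ and large $L$, the function $(1-\chi(\cdot/r))\omg_0+\omg^L$ belongs to $X_n$, and $\omg^L\to0$ in $W^{1,p_0}$. Every element of the residual set $\bigcap_nX_n$ satisfies \eqref{eq:goal}. The proof is complete.\qed

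\subsection{Discussions}\label{subsec:disc}

We end by examining how far the theorem is from being sharp.

\subsubsection*{The rate of loss.}
The constant in \cite[Lemma 3]{EJ} can be made explicit. We use a theorem of Astala \cite{A} (see also \cite{EH}) on the Beurling transform $\mathcal B$: for all measurable subsets $E$ of the unit disc $\mathbb D$,
\begin{equation}\label{eq:astala}
\int_{\mathbb D}|\mathcal B1_E|\le|E|\ln\frac C{|E|}.
\end{equation}

\begin{proposition}\label{prop:upper}
Let $1<p<\infty$, and let $\omg_0\in W^{1,p}(\bbT^2)$ have mean zero and $|\omg_0|\le1$. Then $\omg(t)\in W^{1,q}$ whenever $t>0$, $q\ge1$ and $\frac1q>\frac1p+\frac t2$.
\end{proposition}

\begin{proof}
Let $|f|\le1_{\mathbb D}$, and put $E=\{x\in\mathbb D:\operatorname{Re}(e^{i\theta}\mathcal Bf)>m\}$. Then $m|E|\le|\int f\,\mathcal B1_E|$, so \eqref{eq:astala} gives $|E|\le Ce^{-m}$. Using finitely many values of $\theta$, we obtain $\int_{\mathbb D}e^{\kappa|\mathcal Bf|}\le C_\kappa$ for every $\kappa<1$.

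Let $\Sigma$ be the operator norm of the symmetric part of $\nb u$. On $[-1,1)^2$, it differs from $\frac12|\mathcal B(\omg1_{\{|x|<3\}})|$ by a bounded function. After rescaling, it follows that $\int_{\bbT^2}e^{\kappa\Sigma}\le C_\kappa$ for $\kappa<2$.

For smooth solutions, $|\nb\omg(t)|\circ\Phi_t\le|\nb\omg_0|\exp\int_0^t\Sigma(t',\Phi_{t'})\,dt'$. Put $\frac1r=\frac1q-\frac1p$, so that $rt<2$. The inequalities of H\"older and Jensen give
\[
\nrm{\nb\omg(t)}_{L^q}\le\nrm{\nb\omg_0}_{L^p}\Big(\frac1t\int_0^t\!\int_{\bbT^2}e^{rt\Sigma(t',x)}\,dx\,dt'\Big)^{1/r}\le C\nrm{\nb\omg_0}_{L^p}.
\]
The general case follows by mollifying $\omg_0$, since the inequality between the exponents is strict.
\end{proof}

The largest possible initial rate of increase of $1/p(t)$ thus lies in $[\frac1\pi,\frac12]$. We have not determined it.

\subsubsection*{The limits of the model.}
The logarithm in $T^*$ cannot be removed within \eqref{eq:model}, because
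\begin{equation}\label{eq:barrier}
\phi(\gamma,T)\le\big(\gamma\,T^2e^{2T/\pi}\big)^{1/3}.
\end{equation}
To prove this, write $c=\frac2\pi$, $d=\frac{a-b}2$ and $h(t,s)=\Omg(t,s,s)$. For fixed $s$, the support of $\Omg(t)$ in the variable $d$ has measure at most $2\gamma se^{ct}$. Integrating \eqref{eq:model} over $0<d<s$ gives
\[
\rd_t\int_0^s\Omg\,\mathrm dd=I(t,s)h(t,s)-c\int_0^sh(t,s-d)\,\Omg\,\mathrm dd .
\]
Hence $|\int_0^TIh\,dt|\le4\gamma se^{cT}$. Since $\rd_k(I^2)=2cIh$, we get $\int_0^TI(t,k)^2\,dt\le4c\gamma k^2e^{cT}$. Also, $\sup_{k\le s}|I|^3\le3c\int_0^sI^2\,dk$. So $\int_0^T\sup_{k\le s}|I|^3\,dt\le4c^2\gamma s^3e^{cT}$, and \eqref{eq:barrier} follows from H\"older's inequality in time.

\subsubsection*{Initial vorticity in $H^1$.}
By \eqref{eq:barrier}, $\phi(\gamma,T)\to0$ as $\gamma\to0$ for each fixed $T$. Our method therefore cannot produce $\omg_0\in H^1\cap L^\infty$ whose solution leaves some $W^{1,q}$ with $q<2$, and this question remains open. We also do not know whether, for \eqref{eq:Euler} itself, the earliest time of exit from $BV$ diverges as $p_0\to2$.

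The method does exclude any universal growth rate just below the endpoint. For every increasing function $F:[0,\infty)\to[0,\infty)$, there is $\omg_0\in\mathcal O\cap\bigcap_{p<2}W^{1,p}$ such that
\[
\nrm{\nb\omg(t)}_{L^1}\ge F(t)\qquad\text{for all }t\ge C_0+1.
\]
Indeed, for each integer $n\ge C_0$, choose $p_n$ with $T^*(p_n)=n$. Cover $[n,n+1]\times\{1\}$ by finitely many neighborhoods from Proposition \ref{prop:inflate} with $p=p_n$. For these, take pieces on disjoint annuli with $L\ge F(n+1)$ and total $W^{1,p_n}$ norm at most $2^{-n}$. Since $p_n\to2$, the sum of all the pieces has the stated properties.

\end{document}
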